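\documentclass[aps,pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\def\Ex{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\eps{\varepsilon}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\begin{document}
\title{Late-time spin correlations in energy space: \\ Exact results for the quantum spin-locking transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the late-time, energy-resolved transverse spin correlations of the collective Heisenberg model that describes weakly interacting Fermi gases, without a mean-field approximation. For uniform exchange, and for an infinite family of nonuniform integrable couplings, we prove that the correlation function of a large sample takes an explicit form at almost all late times, however long these are compared with the atom number. It vanishes in the demagnetized phase. In the locked phase it factorizes, with a width parameter equal to the coupling times the magnetization. This proves the few-spin conjecture of pairing dynamics for these two phases, in a time-averaged sense, and extends it to the quantum evolution. For the couplings of a harmonic trap, we prove that weak exchange localizes the time-averaged correlations in energy and that exchange above an explicit value preserves transverse order at all times.
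\end{abstract}

\maketitle

In a nearly collisionless Fermi gas, each atom keeps its trap orbital while exchanging spin with all of the others. The competition between this exchange and an energy-dependent precession rate produces spin segregation~\cite{Du,Piechon,Natu,Pegahan}, self-rephasing~\cite{Deutsch}, and a dynamical transition to a spin-locked state~\cite{Smale}. Huang and Thomas~\cite{HT} resolved this transition in energy space. They found that transverse correlations are confined to particular energy groups when the sample demagnetizes and extend over the cloud when it stays magnetized. This connection was inferred from data at finite times and compared with numerical solutions for classical spins.

The closest theory comes from quenches in the BCS model~\cite{YTA,BL,YD,YDGF}. There, the classical spins are assumed to relax to a reduced solution fixed by the complex roots of a conserved function. This assumption, the few-spin conjecture~\cite{YDGF}, is supported by simulations, linear analysis, and general arguments. It yields both the order parameter and the spin distribution, and it was applied to the Fermi gas with uniform couplings in Ref.~\cite{Smale}. Whether the quantum system follows this prediction at long times is a separate question, since corrections to mean field can accumulate. Results are available for small systems~\cite{Faribault}, for macroscopic eigenstates~\cite{Gorohovsky}, and for a coupling that decays as $1/t$~\cite{Zabalo}. For a constant coupling, we know of no proof of either the classical or the quantum statement.

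In this work, we derive the complete late-time correlation function from the Schr\"odinger equation, assuming neither relaxation nor mean-field dynamics. The result holds for uniform couplings and for a family of nonuniform ones, and it does not depend on the order of the long-time and large-$N$ limits. For uniform couplings the profiles are those that the few-spin ansatz predicts; what is new is that the quantum system is shown to reach them and to stay there. We then obtain bounds that require no integrability and apply to the trap couplings of the experiment.

We consider $N$ atoms with Pauli vectors $\vec\sigma_a$ and axial energies $E_a$, in units of the effective Fermi energy. All spins initially point along $x$ and evolve under
\begin{equation}
\frac{H}{\hbar}=\frac12\sum_a h_a\sigma^z_a+\frac{1}{4N}\sum_{a\neq b}J_{ab}\,\vec\sigma_a\cdot\vec\sigma_b .
\label{eq:H}
\end{equation}
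The first term describes precession at the rate $h_a=WE_a$, up to an irrelevant constant. The second describes exchange, normalized so that atom $a$ feels the field $N^{-1}\sum_bJ_{ab}\vec\sigma_b$. We set $\hbar=1$ and take $W$ and $J_{ab}$ positive, since reversing either sign only reverses the longitudinal spin profile.

For an energy bin $i$, let $\vec m_i$ be the average of $\vec\sigma_a$ over its atoms. The normalized correlation measured in Ref.~\cite{HT} is the expectation value of
\begin{equation}
\hat c_{ij}=\tfrac12\left(m^x_im^x_j+m^y_im^y_j\right).
\end{equation}
Taking the whole cloud as a single bin gives $m_\perp^2/2$, where $m_\perp$ is the transverse magnetization relative to full polarization. Bins are fixed intervals that hold a nonzero fraction of the atoms as $N\to\infty$. An overbar denotes a time average over a window $[t_N,t_N+T_N]$.

We first treat couplings of the Gaudin form~\cite{Gaudin,RG}. Each atom carries a label $\eps_a$ in a compact interval $I$, with
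\begin{equation}
h_a=h(\eps_a),\qquad J_{ab}=J\,\frac{h(\eps_a)-h(\eps_b)}{\eps_a-\eps_b},
\label{eq:family}
\end{equation}
and $J_{ab}=Jh'(\eps_a)$ for equal labels. The function $h$ is increasing on $I$. It is either a real polynomial or a power $\eps^\alpha$ with $\alpha>0$ and $I\subset(0,\infty)$. The choice $h=\eps$ gives uniform couplings. The choice $h=\eps^{2/3}$ gives couplings that fall off as the inverse square root of the larger detuning, as trap couplings do with energy.

We assume that the distribution of labels converges to a bounded, unimodal density $\rho(\eps)$, and define
\begin{equation}
G(u)=\int\frac{\rho(\eps)\,d\eps}{u-\eps},\qquad Q(u)=1+J^2G(u)^2 .
\end{equation}

\textit{Theorem 1.} The equation
\begin{equation}
G(\mu+i\Delta)=-i/J
\label{eq:root}
\end{equation}
has at most one solution with real $\mu$ and $\Delta>0$. If it has none, define transverse and longitudinal profiles by
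\begin{equation}
\ell(\eps)=0,\qquad z(\eps)=-\frac{\im\sqrt{Q(\eps+i0)}}{\pi J\rho(\eps)} .
\label{eq:phase1}
\end{equation}
If it has one, let $f(u)=\sqrt{Q(u)/[(u-\mu)^2+\Delta^2]}$ and
\begin{equation}
\ell=\Delta\,\eta,\quad z=(\eps-\mu)\,\eta,\quad \eta(\eps)=-\frac{\im f(\eps+i0)}{\pi J\rho(\eps)} .
\label{eq:phase2}
\end{equation}
The square roots are analytic for $\im u>0$, with $\sqrt Q\to1$ and $uf\to1$ at infinity. Let $\ell_i$ and $z_i$ be the $\rho$-weighted bin averages. Then, for any $t_N$ and any $T_N\to\infty$,
\begin{equation}
\overline{\big\langle(\hat c_{ij}-\tfrac12\ell_i\ell_j)^2\big\rangle}\to0,\qquad
\overline{\big\langle(m_i^z-z_i)^2\big\rangle}\to0
\label{eq:main}
\end{equation}
as $N\to\infty$. In the same sense, $m_\perp^2\to0$ in the first case and $m_\perp^2\to\Delta^2/J^2$ in the second.

No relation between $T_N$ and $N$ is required, so the infinite-time average at fixed $N$ is included. Because Eq.~(\ref{eq:main}) controls mean squares, both the quantum fluctuations and the temporal oscillations are small outside a vanishing fraction of the window. Some exceptional times are unavoidable, since a finite system has recurrences. Every model in the family has both phases: Eq.~(\ref{eq:root}) has no solution for $\pi J\sup\rho\leq1$, and has one for large $J$. The profiles do not depend on $h$, as one would expect for Hamiltonians with common eigenstates~\cite{Tschirhart}.

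The proof is given in the Supplemental Material. Its central step concerns two vectors that precess about the same field at each energy: the coarse-grained spin, and the real part of the Lax vector built from all of the spins. If they were not parallel, they would define a moving frame. Frames at neighboring energies slip relative to each other, and we show that this is incompatible with any stationary statistical state. Once the two vectors are parallel, the conservation laws determine the profile up to a rotation about $z$.

Theorem 1 turns the connection between magnetization and correlation spread into a formula. Consider uniform couplings and the Thomas-Fermi distribution $\rho(E)=3(1-E)^2$ on $[0,1]$, in units where $W=1$. The correlation vanishes for $J\leq J_c$, where
\begin{equation}
J_c=\frac{1}{3\pi(1-E_c)^2}\simeq0.143
\label{eq:Jc}
\end{equation}
and $E_c\simeq0.138$ solves $(1-E)^2\ln[(1-E)/E]=3/2-E$. For $J>J_c$, it is $c(E,E')=\ell(E)\ell(E')/2$, with
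\begin{equation}
\ell(E)=\frac{\lambda(E)\,Jm_\perp}{\sqrt{(E-\mu)^2+J^2m_\perp^2}},\quad
\lambda^2=\frac{|Q|-\re Q}{2\pi^2J^2\rho^2}.
\label{eq:island}
\end{equation}
Here $Q$ is evaluated at $E+i0$, and $0<\lambda\leq1$ is the length of the coarse-grained spin. All pairs of energy groups are therefore positively correlated. Just above threshold, $Jm_\perp\simeq1.37\,(J-J_c)$ and $\mu\simeq E_c$, so the correlation first appears as an island at low energy. Its width is set by $Jm_\perp$, and it covers the cloud as $m_\perp\to1$.

These results can be tested with existing methods. The ratio of the longitudinal and transverse profiles is the straight line $(\eps-\mu)/\Delta$. In addition, a late-time Ramsey shot with random phase $\varphi$ records $\ell(\eps)\cos\varphi$. The distribution of $\varphi$ then affects only the overall scale of the measured correlation, and its shape can be obtained without selecting data.

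The couplings of a harmonic trap are not of the form (\ref{eq:family}). In the WKB approximation~\cite{Pegahan,HT}, the overlap of two orbital densities gives
\begin{equation}
J_{ab}=\frac{2J_0}{\pi\sqrt{E_>}}\,K\!\left(\frac{E_<}{E_>}\right)\geq\frac{J_0}{\sqrt{E_>}},
\label{eq:trap}
\end{equation}
where $J_0$ is proportional to the scattering length, $K$ is the complete elliptic integral, and $E_>$ ($E_<$) is the larger (smaller) of the two energies. Atoms on the same level remain in a symmetric spin state, so their mutual coupling may be assigned at will. The following bounds cover this case.

\textit{Theorem 2.} (a) For any couplings, any $N$, and any window of length $T$, the correlation of two atoms obeys
\begin{equation}
\big|\overline{\langle\hat c_{ab}\rangle}\big|\leq\frac{\sqrt2\,(d_a+d_b)+2/T}{|h_a-h_b|},
\label{eq:local}
\end{equation}
where $d_a=N^{-1}\sum_{b\neq a}|J_{ab}|$.

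(b) Let the energies have a bounded limiting density $\rho$ on $[0,1]$, with median $E_m$ and variance $v$. Suppose that $J_{ab}\geq\gamma(E_>)$, where $\gamma$ is positive, continuous and nonincreasing on $(0,1]$, and $\int\rho\gamma<\infty$. For any sequence of times $t_N$, every large-$N$ limit point $c(E,E')$ of the correlation satisfies
\begin{align}
\iint\rho\rho'\,\gamma(E_>)\,c&\geq\int_{E_m}^1\!\rho\gamma-W\!\int\rho\,|E-E_m|,\label{eq:order}\\
m_\perp^2=2\iint\rho\rho'\,c&\geq1-\frac{4W^2v}{\gamma(1)^2},\label{eq:global}
\end{align}
where $\rho'=\rho(E')$ and the energy differentials are implied.

Part (a) limits the range of the time-averaged correlations to $|E-E'|\sim d/W$, where $d=\max_ad_a$. Summing over pairs, for a bounded density, gives $\overline{\langle m_\perp^2\rangle}=O[(d/W)\ln(W/d)]$ at weak coupling as $N,T\to\infty$. Part (b) is a macroscopic, all-time form of the energetic protection discussed in Refs.~\cite{Rey,Smale,Davis}. For Eq.~(\ref{eq:trap}) and the Thomas-Fermi distribution, the right side of Eq.~(\ref{eq:order}) exceeds $0.826\,J_0-0.155\,W$. Complete dephasing is thus impossible at any time once $J_0>0.188\,W$. Equation~(\ref{eq:global}) becomes $m_\perp^2\geq1-0.15\,W^2/J_0^2$. Since $c\leq1/2$, this forces the correlation toward the uniform value $1/2$ at strong coupling.

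In summary, we have proved that the quantum models of Eq.~(\ref{eq:family}) have a sharp spin-locking transition, and obtained their late-time correlation function in closed form. For trap couplings, we have established the localized and extended regimes by explicit inequalities.

Several questions remain. Our bounds do not decide whether the magnetization for trap couplings is exactly zero below a threshold. Theorem 1 gives no convergence rate, and Eq.~(\ref{eq:H}) omits energy-changing collisions. The central step of the proof, however, is independent of the initial state. It therefore also applies to the pairing quenches now realized in cavity systems~\cite{Young}, within their uniform-coupling description.

\widetext
\appendix
\section{Supplemental Material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Here we prove the two theorems. We first represent a large quantum sample by a random spin profile, and show that time averaging makes its distribution stationary. We then classify the stationary distributions that are compatible with the conservation laws, and evaluate the result for a Thomas-Fermi cloud. The last subsection derives the bounds for general couplings.

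Dot products of complex vectors are taken without conjugation. We use four classical facts about analytic functions in the upper half plane~\cite{Koosis,Duren}.
\begin{itemize}
\item[(F1)] The Cauchy transform of $g\in L^2$ belongs to $H^2$. It has nontangential limits almost everywhere (a.e.), and its nontangential maximal function has $L^2$ norm at most $C\|g\|_2$.
\item[(F2)] An analytic function with nontangential limit zero on a set of positive measure vanishes identically (Luzin-Privalov).
\item[(F3)] The Smirnov class contains every $H^p$ and is closed under products and under division by outer functions. A member with boundary values bounded by 1 is bounded by 1.
\item[(F4)] An injective analytic function belongs to the Smirnov class and has no singular inner factor.
\end{itemize}

\subsection{Macroscopic spin profiles}
\label{sec:limit}

Let $X$ be the set of profiles $\vec m(\eps)$ with $|\vec m|\leq1$, defined a.e. with respect to $\rho\,d\eps$. It is compact and metrizable in the weak topology. By a polynomial we mean a finite sum of terms $F$ of the following form, with $\phi$ continuous. To each we associate an operator $F_N$:
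\begin{equation}
F(\vec m)=\int\phi(\eps_1,\dots,\eps_n)\prod_{r=1}^nm^{k_r}(\eps_r)\rho(\eps_r)\,d\eps_r,\qquad
F_N=\frac1{N^n}\sum_{a_r\ \text{distinct}}\phi(\eps_{a_1},\dots,\eps_{a_n})\prod_{r=1}^n\sigma^{k_r}_{a_r}.
\end{equation}
Polynomials are continuous on $X$, and dense in $C(X)$ by the Stone-Weierstrass theorem. Counting terms with repeated indices shows that $\|F_N\tilde F_N-(F\tilde F)_N\|=O(1/N)$.

For any sequence of $N$-atom states, there are a subsequence and a probability measure $\Prob$ on $X$, with expectation $\Ex$, such that
\begin{equation}
\langle F_N\rangle\to\Ex F\quad\text{for every polynomial }F.
\label{eq:limit}
\end{equation}
This is a standard coherent-state construction~\cite{Lieb}. Measure each spin with the positive operator-valued measure $(1+\vec n_a\cdot\vec\sigma_a)\,d^2n_a/4\pi$ on the unit sphere. For distinct atoms, the moments of $3\vec n_a$ equal those of $\vec\sigma_a$. Thus $\langle F_N\rangle$ equals, up to $O(1/N)$, the mean of $F$ evaluated on the random vector measure $\vec\xi=(3/N)\sum_a\vec n_a\delta_{\eps_a}$ in place of $\rho\vec m\,d\eps$. These measures lie in a compact set, so their distributions converge along a subsequence.

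It remains to show that the limit lives on $X$. For a continuous real field $\vec g$, the norm of $N^{-1}\sum_a\vec g(\eps_a)\cdot\vec\sigma_a$ tends to $\int\rho|\vec g|$. Since all moments converge, $|\int\vec g\cdot d\vec\xi|\leq\int\rho|\vec g|$ almost surely in the limit. Applying this to a countable dense set of fields gives $d\vec\xi=\rho\vec m\,d\eps$ with $|\vec m|\leq1$.

Because $\rho$ is bounded, indicator functions of bins can be approximated by continuous functions, and Eq.~(\ref{eq:limit}) extends to polynomials in the bin spins. In particular, the limiting correlation is
\begin{equation}
c(\eps,\eps')=\tfrac12\,\Ex\left[\vec m_\perp(\eps)\cdot\vec m_\perp(\eps')\right].
\label{eq:climit}
\end{equation}

\subsection{Evolution and conserved quantities}

We now take the couplings of Eq.~(\ref{eq:family}), and let $\Prob$ be a limit point of the time-averaged states with $T_N\to\infty$.

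\subsubsection{Stationarity}

Define a flow $\Phi_t$ on $X$ by
\begin{equation}
\partial_t\vec m(\eps)=\vec B(\eps)\times\vec m(\eps),\qquad
\vec B(u)=h(u)\,\hat z+J\int\frac{h(u)-h(\eps)}{u-\eps}\,\vec m(\eps)\rho(\eps)\,d\eps .
\label{eq:flow}
\end{equation}
The field $\vec B(u)$ is analytic in the upper half plane and in a neighborhood of $I$. Equation~(\ref{eq:flow}) is a quadratic differential equation in $L^\infty$ with bounded coefficients. It preserves $|\vec m(\eps)|$, so its solutions exist for all times and are analytic in $t$ with a radius of convergence that is uniform on $X$. The time derivative $\dot F$ of a polynomial is again a polynomial. Hence $F\circ\Phi_t=\sum_nt^nF^{(n)}/n!$ converges uniformly on $X$ for $|t|\leq t_*$, with $t_*>0$ independent of $F$. In particular, the flow is continuous on $X$.

The exact Heisenberg equation is $i[H,\vec\sigma_a]=(h_a\hat z+N^{-1}\sum_{b\neq a}J_{ab}\vec\sigma_b)\times\vec\sigma_a$. Apply the product rule to $F_N$. The terms in which $b$ coincides with another atom of the product contribute $O(1/N)$, so
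\begin{equation}
\big\|\,i[H,F_N]-(\dot F)_N\big\|=O(1/N).
\end{equation}
The time average of $\langle i[H,F_N]\rangle$ has modulus at most $2\|F_N\|/T_N$. Therefore $\Ex\dot F=0$ for every polynomial. The Taylor series then gives $\Ex[F\circ\Phi_t]=\Ex F$ for $|t|\leq t_*$. By density and iteration, $\Prob$ is invariant under $\Phi_t$ for all $t$. This argument never requires the quantum state to follow a classical trajectory, which is why the times can be arbitrarily long.

\subsubsection{Lax vector}

The Lax vector of the model~\cite{YTA,YDGF} and its equation of motion are
\begin{equation}
\vec L(u)=\hat z+J\int\frac{\vec m(\eps)\rho(\eps)}{u-\eps}\,d\eps,\qquad
\partial_t\vec L(u)=\vec B(u)\times\vec L(u).
\label{eq:lax}
\end{equation}
To check the second equation, compare powers of $J$. On both sides, the first-order term is $J\hat z\times\int\rho h\vec m/(u-\eps)$. After symmetrizing in the two integration variables, the second-order term on both sides is
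\begin{equation}
\frac{J^2}{2}\iint\frac{h(\eps)-h(\eps')}{(u-\eps)(u-\eps')}\;\vec m(\eps')\times\vec m(\eps)\,\rho(\eps)\rho(\eps')\,d\eps\,d\eps' .
\end{equation}

For distinct labels, the operators $H_a=\sigma_a^z+(J/N)\sum_{b\neq a}\vec\sigma_a\cdot\vec\sigma_b/(\eps_a-\eps_b)$ commute with each other~\cite{Gaudin,RG}. With $\vec L_N(u)=\hat z+(J/N)\sum_a\vec\sigma_a/(u-\eps_a)$, we have
\begin{equation}
H=\frac12\sum_ah_aH_a,\qquad
\vec L_N\cdot\vec L_N=1+\frac{2J}{N}\sum_a\frac{H_a}{u-\eps_a}+\frac{3J^2}{N^2}\sum_a\frac1{(u-\eps_a)^2}.
\end{equation}
Thus $D=\vec L_N(u)\cdot\vec L_N(u)-Q(u)$ commutes with $H$, and this remains true for coincident labels by continuity. For nonreal $u$, the conserved quantity $\langle D^\dagger D\rangle$ tends to $\Ex|\vec L\cdot\vec L-Q|^2$. It can also be evaluated in the initial state, whose limiting profile is $\vec m=\hat x$. There $\vec L=\hat z+JG\hat x$, and the result is zero. Using a countable dense set of $u$, we conclude that, almost surely,
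\begin{equation}
\vec L(u)\cdot\vec L(u)=Q(u)\quad\text{for all }u\notin I.
\label{eq:level}
\end{equation}

\subsection{Alignment in stationary states}
\label{sec:align}

For $\eps\in I$, write $\vec L(\eps+i0)=\vec A(\eps)+i\vec Y(\eps)$ with real $\vec A$ and $\vec Y$. Both are set to zero where the vertical limit does not exist. They are Borel functions of $(\eps,\vec m)$, and $\vec Y=-\pi J\rho\,\vec m$ for a.e. $\eps$. We prove that, for \emph{every} invariant probability measure on $X$,
\begin{equation}
\vec A(\eps)\times\vec Y(\eps)=0\quad\text{for a.e. }\eps,\text{ almost surely}.
\label{eq:align}
\end{equation}
This is an analog of the reflectionless property in the spectral theory of ergodic and limiting potentials~\cite{Kotani,Remling}. By the ergodic decomposition, it suffices to treat an ergodic $\Prob$.

\subsubsection{Moving frames}

Along any trajectory, Eq.~(\ref{eq:lax}) is a linear equation for $\vec L(u)$. Its propagator is continuous in $u$ up to $I$, where it is a real rotation. The limit $\vec L(\eps+i0)$ therefore exists either at all times or at none, and $\vec A(\eps)$ and $\vec Y(\eps)$ separately obey
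\begin{equation}
\partial_t\vec V(\eps)=\vec B(\eps)\times\vec V(\eps).
\label{eq:precess}
\end{equation}
For each $\eps$, the quantities $|\vec A|$, $|\vec Y|$, and $\vec A\cdot\vec Y$ are constants of motion. By ergodicity, they are nonrandom. Hence $\vec A\times\vec Y\neq0$ has probability zero or one. Let $\Sigma\subset I$ be the set of $\eps$ for which this probability is one.

Wherever $\vec A\times\vec Y\neq0$, define the orthonormal frame
\begin{equation}
\vec e_1=\frac{\vec A}{|\vec A|},\qquad \vec e_3=\frac{\vec A\times\vec Y}{|\vec A\times\vec Y|},\qquad \vec e_2=\vec e_3\times\vec e_1,
\end{equation}
and set $\vec e_k=0$ elsewhere. Each $\vec e_k$ is bounded and obeys Eq.~(\ref{eq:precess}). For two different labels,
\begin{equation}
\partial_t\left[\vec e_k(\eps)\cdot\vec e_l(\eps')\right]=\left[\vec B(\eps)-\vec B(\eps')\right]\cdot\left[\vec e_k(\eps)\times\vec e_l(\eps')\right].
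\end{equation}
The left side has zero mean by stationarity, so
\begin{equation}
\Ex\left\{\frac{\vec B(\eps)-\vec B(\eps')}{\eps-\eps'}\cdot\left[\vec e_k(\eps)\times\vec e_l(\eps')\right]\right\}=0 .
\end{equation}
Average this identity over $\eps'\in(\eps-\delta,\eps+\delta)$ and let $\delta\to0$. The difference quotient converges uniformly on $X$ to $\partial_\eps\vec B$. By the Lebesgue differentiation theorem and Fubini's theorem, for a.e. $\eps$ the average of $\vec e_l(\eps')$ converges almost surely to $\vec e_l(\eps)$. Dominated convergence, with the three choices of $k<l$, gives
\begin{equation}
\Ex\left[\partial_\eps\vec B(\eps)\cdot\vec e_n(\eps)\right]=0,\qquad n=1,2,3 .
\end{equation}
For $\eps\in\Sigma$, the vector $\vec L(\eps+i0)$ is a linear combination of $\vec e_1$ and $\vec e_2$ with nonrandom coefficients. Therefore
\begin{equation}
\Ex\left[\partial_\eps\vec B(\eps)\cdot\vec L(\eps+i0)\right]=0\quad\text{for a.e. }\eps\in\Sigma .
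\label{eq:noslip}
\end{equation}

\subsubsection{Analytic continuation}

Consider the function $\Psi(u)=\Ex[\partial_u\vec B(u)\cdot\vec L(u)]$, which is analytic in the upper half plane. Since $\|\rho\vec m\|_2\leq\|\rho\|_2$ on $X$, (F1) and Fubini's theorem show that, for a.e. $\eps$, the maximal function of $\vec L$ has finite mean and the nontangential limit exists almost surely. By dominated convergence, the nontangential limit of $\Psi$ is the left side of Eq.~(\ref{eq:noslip}) for a.e. $\eps\in I$. If $\Sigma$ had positive measure, (F2) would give $\Psi\equiv0$.

This contradicts the behavior at large $u$. From Eqs.~(\ref{eq:flow}) and (\ref{eq:lax}),
\begin{equation}
\vec B(u)=h(u)\vec L(u)-J\int\frac{h(\eps)\vec m(\eps)\rho(\eps)}{u-\eps}\,d\eps .
\end{equation}
Uniformly on $X$, $\vec L=\hat z+O(1/u)$ and $\partial_u\vec L=O(1/u^2)$. For the allowed functions $h$, we have $h=O(uh')$ and $|u^2h'|\to\infty$. It follows that $\Psi(u)=h'(u)[1+o(1)]$, which is nonzero. Hence $\Sigma$ has measure zero, proving Eq.~(\ref{eq:align}).

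\subsection{Late-time profile}

\subsubsection{Roots of $Q$}

The Cauchy transform of a unimodal density is known to be injective, and we recall the short argument. Let $\eps_*$ be a mode of $\rho$, with $\rho$ extended by zero outside $I$. Then $\nu(d\eps)=-(\eps-\eps_*)\,d\rho(\eps)$ is a probability measure. With $w=\ln(u-\eps_*)$, integration by parts gives
\begin{equation}
\frac{dG}{dw}=(u-\eps_*)\,G'(u)=-\int\frac{\nu(d\eps)}{u-\eps},\qquad\text{so that}\quad\im\frac{dG}{dw}>0
\label{eq:univalent}
\end{equation}
on the strip $0<\im w<\pi$. Integrating along straight segments in this convex strip shows that $G$ is injective. Its derivative does not vanish.

Now write $Q=(1+iJG)(1-iJG)$. Since $\im G<0$, the first factor has no zero in the upper half plane. The second has at most one, $u_0=\mu+i\Delta$, which is simple and satisfies Eq.~(\ref{eq:root}). The Poisson formula gives $-\im G<\pi\sup\rho$, which excludes a root for $\pi J\sup\rho\leq1$. For large $J$, a root exists because $G\simeq1/u$ is invertible near infinity.

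Applying (F4) to both factors, $Q$ is an outer function times $b(u)$. Here $b=1$ if there is no root, and $b=(u-u_0)/(u-u_0^*)$ otherwise.

\subsubsection{Reconstruction}

Fix a profile that satisfies Eqs.~(\ref{eq:level}) and (\ref{eq:align}), and define
\begin{equation}
R_{kl}(u)=\frac{L_k(u)L_l(u)}{Q(u)},\qquad k,l\in\{x,y,z\}.
\end{equation}
For a.e. real $\eps$, the vector $\vec L(\eps+i0)$ is a complex multiple of a real unit vector $\vec n$. This follows from Eq.~(\ref{eq:align}) on $I$, and holds outside $I$ because $\vec L$ is real there. Also $Q(\eps+i0)\neq0$ a.e., by (F2). The boundary values of $R_{kl}$ are thus $n_kn_l$, which are real and bounded by 1.

By (F1) and (F3), $bR_{kl}$ belongs to the Smirnov class, and so $|bR_{kl}|\leq1$. Hence $R_{kl}$ is bounded near the real axis. It satisfies $R_{kl}(u^*)=R_{kl}(u)^*$, so its boundary values from the two sides agree a.e. By Morera's theorem, it is analytic across the real axis. It is also analytic at infinity, where it equals $\delta_{kz}\delta_{lz}$. Therefore $R_{kl}$ is a rational function, with at most simple poles at $u_0$ and $u_0^*$.

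If there is no root, $R_{kl}$ is constant. Then $L_x=L_y=0$ and $L_z=\sqrt Q$. Using $\vec Y=-\pi J\rho\,\vec m$, we obtain Eq.~(\ref{eq:phase1}).

If there is a root, the functions $P_{kl}=[(u-\mu)^2+\Delta^2]R_{kl}$ are polynomials. Let $\vec M=\int\rho\vec m$, and rotate about $z$ so that $M_y=0$ and $q=JM_x\geq0$. The expansion $\vec L=\hat z+J\vec M/u+O(1/u^2)$, together with $\sum_kR_{kk}=1$, gives
\begin{equation}
P_{yy}=0,\qquad P_{xx}=q^2,\qquad P_{zz}=(u-\mu)^2+\Delta^2-q^2 .
\end{equation}
If $q$ were zero, $Q=L_z^2$ could not have a simple zero. Thus $q>0$. The identity $P_{xz}^2=P_{xx}P_{zz}$ now shows that $P_{zz}$ is the square of a polynomial, which requires $q=\Delta$. Taking square roots, with signs fixed at infinity,
\begin{equation}
\vec L(u)=f(u)\left[\Delta\,\hat x+(u-\mu)\,\hat z\right].
\label{eq:reduced}
\end{equation}
The imaginary part on the real axis yields Eq.~(\ref{eq:phase2}), and $M_x=\Delta/J$. Equation~(\ref{eq:reduced}) is the reduced form postulated in the few-spin conjecture.

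We have shown that every limit point $\Prob$ is supported on the rotations about $z$ of the single profile $\ell\,\hat x+z\,\hat z$. The squares in Eq.~(\ref{eq:main}) vanish on these profiles. By Eq.~(\ref{eq:limit}), every subsequence has a further subsequence along which their averages tend to zero. This proves Theorem 1.

The initial state entered only through $Q$. The same proof therefore applies to any product state with a limiting profile for which $\vec L\cdot\vec L$ is an outer function times at most one Blaschke factor.

There are two simple checks for $h=\eps$. Expanding Eq.~(\ref{eq:reduced}) gives $\int\rho\,\eps z=(J^2-\Delta^2)/2J$, so the energy per atom, $\frac12\int\rho\,\eps z+\frac14Jm_\perp^2$, equals its initial value $J/4$. For a flat density of width $W$, Eq.~(\ref{eq:root}) gives $m_\perp=(W/2J)\cot(W/2J)$ for $J>W/\pi$, which is the mean-field formula of Ref.~\cite{Smale}.

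\subsection{Thomas-Fermi distribution}

For $\rho(E)=3(1-E)^2$, direct integration gives $G(u)=3\{(1-u)^2\ln[u/(u-1)]+3/2-u\}$. On $0<E<1$,
\begin{equation}
G(E+i0)=3(1-E)^2\left[\beta(E)-i\pi\right],\qquad
\beta(E)=\ln\frac{E}{1-E}+\frac{3/2-E}{(1-E)^2},\qquad
\beta'(E)=\frac1{E(1-E)^3}.
\end{equation}
The function $\beta$ increases from $-\infty$ to $\infty$, and its only zero is $E_c\simeq0.1379$.

To locate the transition, write $u=re^{i\theta}$ and use Eq.~(\ref{eq:univalent}) with $\eps_*=0$. On each semicircle, $\re G$ decreases strictly with $\theta$ and ends at $G(-r)<0$. It has a zero exactly when $\re G(r+i0)>0$, that is, when $r>E_c$. These zeros form a single curve running from $E_c$ to infinity. Along it $dG=i\,d(\im G)$, and Eq.~(\ref{eq:univalent}) shows that $\im G$ increases strictly with $r$, from $-\pi\rho(E_c)$ to 0. Equation~(\ref{eq:root}) therefore has a solution exactly when $J>1/\pi\rho(E_c)$, which is Eq.~(\ref{eq:Jc}).

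The function $G$ continues analytically across $E_c$. Differentiating Eq.~(\ref{eq:root}) there,
\begin{equation}
\left.\frac{d\Delta}{dJ}\right|_{J_c}=\frac{\re G'(E_c)}{J_c^2\,|G'(E_c)|^2}\simeq1.37,\qquad
G'(E_c)=\frac{3}{E_c(1-E_c)}+6\pi i\,(1-E_c).
\end{equation}

For $J>J_c$, the function $\eta$ is continuous on $(0,1)$ and can vanish only where $Q(E+i0)$ is real and nonnegative. But $\im Q=2J^2\,\re G\,\im G$ vanishes only at $E_c$, where $Q=1-J^2/J_c^2<0$. Thus $\eta$ has a single sign, which is positive because $\int\rho\eta=1/J$. The identity $(\im\sqrt Q)^2=(|Q|-\re Q)/2$ then gives Eq.~(\ref{eq:island}).

\subsection{Bounds for general couplings}

\subsubsection{Localization at weak exchange}

Let $O_{ab}=\sigma_a^x\sigma_b^y-\sigma_a^y\sigma_b^x$, which has norm 2, and let $\Pi_{ab}=(1+\vec\sigma_a\cdot\vec\sigma_b)/2$ be the operator that swaps two spins. The Heisenberg equation is
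\begin{equation}
\dot O_{ab}=2(h_b-h_a)\,\hat c_{ab}+\frac iN\sum_{p<r}J_{pr}\,[\Pi_{pr},O_{ab}].
\end{equation}
For a third atom $p$, we have $\|[\Pi_{ap},O_{ab}]\|=\|O_{pb}-O_{ab}\|$. Rotations of spins $a$ and $p$ about $z$ turn $O_{pb}-O_{ab}$ into $\sum_{k=x,y}(\sigma_a^k+\sigma_p^k)\sigma_b^k$, whose eigenvalues are $0$ and $\pm2\sqrt2$. The same holds with $a$ and $b$ interchanged. The remaining commutator has norm $\|[\Pi_{ab},O_{ab}]\|=4$, and its coupling appears in both $d_a$ and $d_b$. The exchange sum thus has norm at most $2\sqrt2\,(d_a+d_b)$. The time average of $\langle\dot O_{ab}\rangle$ has modulus at most $4/T$, which proves Eq.~(\ref{eq:local}).

\subsubsection{Persistent order at strong exchange}

Energy conservation gives, at every time,
\begin{equation}
\frac1{N^2}\sum_{a\neq b}J_{ab}\,\langle1-\vec\sigma_a\cdot\vec\sigma_b\rangle=\frac{2W}{N}\sum_aE_a\langle\sigma_a^z\rangle .
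\end{equation}
Each operator $1-\vec\sigma_a\cdot\vec\sigma_b$ is nonnegative. The left side can therefore only decrease if $J_{ab}$ is replaced by the continuous kernel $\min\{\gamma(E_>),\kappa\}$. Apply Eq.~(\ref{eq:limit}) to the states at times $t_N$, with the energies as labels, and then let $\kappa\to\infty$. Monotone convergence gives
\begin{equation}
\Ex\iint\rho\rho'\,\gamma(E_>)\left[1-\vec m(E)\cdot\vec m(E')\right]\leq2W\,\Ex\int\rho\,E\,m^z .
\label{eq:energy}
\end{equation}
Since $\langle(N^{-1}\sum_a\sigma_a^z)^2\rangle=1/N$ is conserved, we also have $\int\rho\,m^z=0$ almost surely.

To prove Eq.~(\ref{eq:order}), write $\gamma(E)=\omega([E,1])$ for a positive measure $\omega$. Let $n(s)=\int_0^s\rho$ and $Z(s)=\int_0^s\rho\,m^z$. The constraints $|m^z|\leq1$ and $Z(1)=0$ imply $|Z|\leq\min(n,1-n)$. Hence
\begin{equation}
\iint\rho\rho'\,\gamma(E_>)\left[1-m^z(E)m^z(E')\right]=\int\omega(ds)\left[n^2-Z^2\right]\geq\int\omega(ds)\max(2n-1,0)=2\int_{E_m}^1\rho\gamma .
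\end{equation}
On the right side of Eq.~(\ref{eq:energy}), $\int\rho Em^z=\int\rho\,(E-E_m)m^z\leq\int\rho\,|E-E_m|$. Combining these estimates with Eq.~(\ref{eq:climit}) proves Eq.~(\ref{eq:order}).

For the Thomas-Fermi distribution, $E_m=1-2^{-1/3}$. With $\gamma=J_0/\sqrt E$, the two integrals are
\begin{equation}
\int_{E_m}^1\rho\gamma=J_0\left[\tfrac{16}5-6E_m^{1/2}+4E_m^{3/2}-\tfrac65E_m^{5/2}\right]\simeq0.8264\,J_0,\qquad
\int\rho\,|E-E_m|=\tfrac34E_m\simeq0.1547 .
\end{equation}

To prove Eq.~(\ref{eq:global}), note that $m_\perp^2=\Ex|\vec M|^2$ and $\gamma\geq\gamma(1)$. The left side of Eq.~(\ref{eq:energy}) is thus at least $\gamma(1)(1-m_\perp^2)$. On the right side, subtract the mean energy from $E$ and use $\int\rho\,(m^z)^2\leq1-\int\rho\,|\vec m_\perp|^2\leq1-|\vec M|^2$. The Cauchy-Schwarz inequality then yields
\begin{equation}
\gamma(1)\left(1-m_\perp^2\right)\leq2W\sqrt{v\left(1-m_\perp^2\right)},
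\end{equation}
which is Eq.~(\ref{eq:global}) and completes the proof of Theorem 2.

\end{document}
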